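\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\halfline}{\mathbb{H}}
\newcommand{\Hstar}{\halfline^*}
\newcommand{\unitint}{\mathbb{I}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\pseudo}{\mathfrak{p}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Continua of Weight $\aleph_1$, One Coordinate at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dow and Hart that the
\v{C}ech-Stone remainder of the half line maps onto every continuum of weight
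at most~$\aleph_1$. The map comes from a sequence of loops in a Tychonoff cube,
built one coordinate at a time. The proof uses no elementary submodels,
saturated structures or duality theory, and it does not depend on the metric
case.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Parovi\v{c}enko~\cite{Parovicenko63}, the remainder $\omega^*$
maps onto all nonempty compact Hausdorff spaces of weight at most~$\aleph_1$.
Dow and Hart~\cite{DowHart01} found the counterpart for \emph{continua}, that
is, nonempty compact connected Hausdorff spaces. In it the role of $\omega^*$
is played by $\Hstar=\beta\halfline\setminus\halfline$, where
$\halfline=[0,\infty)$.

\begin{introtheorem}[Dow and Hart]\label{thm.main}
If $K$ is a continuum of weight at most~$\aleph_1$ then there is a continuous
map from $\Hstar$ onto~$K$.
\end{introtheorem}

Under the Continuum Hypothesis this makes $\Hstar$ universal for the continua
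of weight at most~$\cont$. Our aim is to prove Theorem~\ref{thm.main} by
elementary means. We first describe the earlier proofs known to us, all of
which use model theory.

\subsection*{Proofs by saturation}

The first of the three proofs in~\cite{DowHart01} combines Wallman's
representation of lattices, the compactness theorem, the
$\aleph_1$-saturation of a reduced power, and a refinement of the metric case
of the theorem, which is due to Aarts and Van Emde Boas~\cite{Aarts67}.
Recently Farah \cite[Theorem~4.9]{Farah26} gave a version for C*-algebras. He
embeds $C(K)$ into an ultrapower of $C(\Hstar)$, and then applies the
L\"owenheim-Skolem theorem and the universality of saturated models. That
deduction is brief, but it rests on continuous logic and on the theorem of
Farah and Shelah~\cite{FarahShelah16} that $C(\Hstar)$ is countably saturated.

\subsection*{Proofs by reflection}

The other two proofs in~\cite{DowHart01} begin with the metric case and climb
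a chain of countable elementary substructures. So does the proof of Brian's
theorem on dynamical systems~\cite{Brian18}, of which Theorem~\ref{thm.main}
is a corollary. The chain is there to overcome a real obstacle: a map from
$\Hstar$ onto a metric continuum need not lift through a surjection between
metric continua \cite[Section~3]{DowHart01}. One therefore takes countably
many steps at once, and patches the new data together from old data that
resemble them.

\subsection*{A proof by counting}

We place $K$ in a cube of weight~$\aleph_1$ and construct a sequence of loops
that converges to~$K$. We get around the obstacle by changing the inductive
hypothesis. We require that, for each finite cover of~$K$ \emph{in the whole
cube}, almost all of the partially defined loops \emph{can be completed} to
loops that follow this cover. There are uncountably many covers, but a
permutation of the unused coordinates shows that at any one stage they impose
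only countably many different requirements. So the next coordinate of each
loop can be chosen greedily.

The whole proof is in Sections~\ref{sec.prelim} and~\ref{sec.proof}. Apart
from transfinite recursion it uses three textbook facts: compact Hausdorff
spaces embed in Tychonoff cubes of the same (infinite) weight; continuous maps
from $\halfline$ into compact Hausdorff spaces extend over $\beta\halfline$;
and connected, locally path-connected spaces are path-connected.
Section~\ref{sec.ext} recovers two more results of~\cite{DowHart01} at little
extra cost.

\subsection*{Sources}

The closest earlier argument is the third proof in~\cite{DowHart01}, from
which we take the cube, its rational boxes, and the device of returning to the
origin at every integer. Approximating a continuum by paths goes back
to~\cite{Aarts67}, and nice covers and loops that follow them appear
in~\cite{Brian18}. Our inductive hypothesis is a topological form of the
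preservation of existential formulas, which is familiar from the proof that
saturated models are universal \cite[Chapter~10]{Hodges93}; see
also~\cite{KennedyShelah03} for a direct construction of embeddings into
reduced powers. Our successor step is the usual way of lifting a convergent
sequence through an open map on a first-countable space;
compare~\cite{Siwiec71}. What we contribute is the observation that this
hypothesis, together with the count in Lemma~\ref{lemma.count}, can replace
all of the model theory.

\section{Topological preliminaries}\label{sec.prelim}

Let $\unitint=[0,1]$, $J=[-1,1]$ and $Q=J^{\omega_1}$. Fix a continuum~$K$ of
weight at most~$\aleph_1$. After embedding $K$ in $\unitint^{\omega_1}$ and
subtracting one of its points we may assume that $\0\in K\subseteq Q$, where
$\0$ is the origin.

Let $\Lambda$ be the set of continuous functions $\lambda:\unitint\to J$ with
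$\lambda(0)=\lambda(1)=0$. A \emph{loop} is a continuous map $x:\unitint\to Q$
with $x(0)=x(1)=\0$. We identify a loop with the sequence of its coordinate
functions, so that the set of loops is $\Lambda^{\omega_1}$. For
$\alpha\le\omega_1$ we write $x\restr\alpha\in\Lambda^\alpha$ for the sequence
of the coordinate functions of~$x$ with index below~$\alpha$. If $A$ is a set
of loops then $A\restr\alpha=\{x\restr\alpha:x\in A\}$.

A \emph{box} is a nonempty product $\prod_{\xi<\omega_1}U_\xi$, where each
$U_\xi$ is the intersection of~$J$ with an open interval with rational end
points, and $U_\xi=J$ for all but finitely many~$\xi$. Boxes are convex and
form a base for~$Q$. For a finite family $\calU$ of boxes put
$$
[\calU]=\bigl\{x\in\Lambda^{\omega_1}:
  x[\unitint]\subseteq\textstyle\bigcup\calU\text{ and }
  x[\unitint]\text{ meets every member of }\calU\bigr\}.
$$
Let $\supp\calU$ be the finite set of coordinates at which some member
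of~$\calU$ has a factor other than~$J$. Whether a loop belongs to $[\calU]$
depends only on its coordinates in $\supp\calU$.

A \emph{nice cover} is a finite family of boxes that covers~$K$ and all of
whose members meet~$K$.

\begin{lemma}\label{lemma.filter}
Let $\calU$ and $\calV$ be nice covers. Then $[\calU]\neq\emptyset$, and there
is a nice cover~$\calW$ with $[\calW]\subseteq[\calU]\cap[\calV]$.
\end{lemma}

\begin{proof}
The set $\bigcup\calU$ is connected, being the union of~$K$ and some convex
sets that meet~$K$. It is open in~$Q$, hence locally path-connected, hence
path-connected. As it contains~$\0$, it contains a loop that visits each of
the finitely many members of~$\calU$.

Let $\calW$ consist of those sets $U\cap V$, with $U\in\calU$ and $V\in\calV$,
that meet~$K$. This is a nice cover, its union lies in both $\bigcup\calU$ and
$\bigcup\calV$, and every member of $\calU\cup\calV$ contains one of its
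members. Thus $[\calW]\subseteq[\calU]\cap[\calV]$.
\end{proof}

\begin{lemma}\label{lemma.count}
If $\alpha<\omega_1$ then there are only countably many sets of the form
$[\calU]\restr\alpha$, with $\calU$ a finite family of boxes.
\end{lemma}

\begin{proof}
Given $\calU$, take a permutation of~$\omega_1$ that fixes every ordinal
below~$\alpha$ and maps $\supp\calU$ into $\alpha+\omega$. Permuting the
coordinates accordingly turns $\calU$ into a finite family $\calU'$ of boxes
with $\supp\calU'\subseteq\alpha+\omega$, and it carries $[\calU]$ onto
$[\calU']$. No coordinate below~$\alpha$ is moved, so
$[\calU]\restr\alpha=[\calU']\restr\alpha$. There are only countably many
finite families of boxes with support in $\alpha+\omega$.
\end{proof}

The family $\calU'$ need not cover~$K$; it serves only for counting.

\section{A direct proof}\label{sec.proof}

Below, `almost all' means `all but finitely many'.

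\subsection*{The loops}

\begin{lemma}\label{lemma.loops}
There is a sequence $\langle x_n:n\in\omega\rangle$ of loops such that for
every nice cover~$\calU$ we have $x_n\in[\calU]$ for almost all~$n$.
\end{lemma}

\begin{proof}
By recursion on $\alpha\le\omega_1$ we define $x_n\restr\alpha$, for all~$n$
simultaneously, so that
\begin{equation}
\text{for every nice cover $\calU$:}\quad
x_n\restr\alpha\in[\calU]\restr\alpha\text{ for almost all $n$.}
\tag*{$(*)_\alpha$}
\end{equation}
Then $(*)_{\omega_1}$ is the assertion of the lemma. Condition $(*)_0$ holds
because each $[\calU]$ is nonempty.

If $\alpha$ is a limit then the $x_n\restr\alpha$ have already been defined.
Given~$\calU$, take $\gamma<\alpha$ with $\alpha\cap\supp\calU\subseteq\gamma$.
Membership in $[\calU]$ does not depend on the coordinates in
$[\gamma,\alpha)$, so $x_n\restr\gamma\in[\calU]\restr\gamma$ implies
$x_n\restr\alpha\in[\calU]\restr\alpha$. Hence $(*)_\alpha$ follows from the
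earlier conditions.

Now assume $(*)_\alpha$, where $\alpha<\omega_1$. By Lemma~\ref{lemma.count}
there are nice covers $\calV_0,\calV_1,\dots$ such that for every nice
cover~$\calU$ there is a~$j$ with
\begin{equation}
[\calU]\restr(\alpha+1)=[\calV_j]\restr(\alpha+1).\tag{$\dagger$}
\end{equation}
Put $\calW_0=\{Q\}$ and use Lemma~\ref{lemma.filter} to choose nice covers
$\calW_{k+1}$ with $[\calW_{k+1}]\subseteq[\calW_k]\cap[\calV_k]$. For
each~$n$ let $k_n$ be the largest $k\le n$ with
$x_n\restr\alpha\in[\calW_k]\restr\alpha$; it exists because $[\calW_0]$ is
the set of all loops. Choose $y_n\in[\calW_{k_n}]$ that extends
$x_n\restr\alpha$, and define
$$
x_n\restr(\alpha+1)=y_n\restr(\alpha+1).
$$
Applying $(*)_\alpha$ to each $\calW_k$ we see that $k_n\to\infty$. Given a
nice cover~$\calU$, take $j$ as in~$(\dagger)$. For almost all~$n$ we have
$k_n>j$, hence $y_n\in[\calV_j]$, and hence
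$x_n\restr(\alpha+1)\in[\calU]\restr(\alpha+1)$. This is $(*)_{\alpha+1}$.
\end{proof}

\subsection*{The map}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Run through the loops of Lemma~\ref{lemma.loops} in order: define
$f:\halfline\to Q$ by $f(n+t)=x_n(t)$ for $n\in\omega$ and $t\in\unitint$.
Since all loops begin and end at~$\0$, this map is well defined and
continuous. Let $\beta f:\beta\halfline\to Q$ be its extension and put
$L=\beta f[\Hstar]$. We show that $L=K$.

If $z\notin K$ then by compactness there is a nice cover~$\calU$ with
$z\notin\cl\bigcup\calU$. For some~$m$ the map $f$ sends $[m,\infty)$ into
$\bigcup\calU$. As $\Hstar\subseteq\cl[m,\infty)$ we get
$L\subseteq\cl\bigcup\calU$, and so $z\notin L$.

If $z\in K$ and $U$ is a box around~$z$ then $\{U,Q\}$ is a nice cover. So for
almost all~$n$ there is $t_n\in\unitint$ with $f(n+t_n)\in U$. The points
$n+t_n$ accumulate at a point of~$\Hstar$, whose image lies in $L\cap\cl U$.
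Since $U$ was arbitrary and $L$ is closed, $z\in L$.
\end{proof}

\begin{remark}
One can see how $(*)_\alpha$ avoids the counterexample to lifting from
\cite[Section~3]{DowHart01}. Let $K$ be one turn of a helix, lying in the
first three coordinates and projecting onto a circle in the first two. Loops
that wind once around this circle approximate the projection of~$K$ perfectly,
yet they cannot be completed to loops that stay close to~$K$. Condition
$(*)_2$ rules them out, because it already takes into account the covers that
involve the third coordinate.
\end{remark}

\section{Extensions and limitations}\label{sec.ext}

Nothing in this section is needed for Theorem~\ref{thm.main}.

\subsection*{Other universal continua}

For $u\in\omega^*$ let $\unitint_u=\bigcap_{A\in u}\cl(A\times\unitint)$, with
closures taken in $\beta(\omega\times\unitint)$. The following result is from
\cite[Section~4]{DowHart01}; our loops give it without modification.

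\begin{theorem}
For each $u\in\omega^*$ the space $\unitint_u$ maps onto all continua of
weight at most~$\aleph_1$.
\end{theorem}

\begin{proof}
Define $g:\omega\times\unitint\to Q$ by $g(n,t)=x_n(t)$. Because $u$ contains
the cofinite sets, $\beta g[\unitint_u]\subseteq\cl\bigcup\calU$ for every
nice cover~$\calU$. If a box~$U$ meets~$K$ then there are $t_n\in\unitint$
with $g(n,t_n)\in U$ for almost all~$n$. The $u$-limit of the points $(n,t_n)$
belongs to $\unitint_u$ and is mapped into $\cl U$. As before it follows that
$\beta g[\unitint_u]=K$.
\end{proof}

\subsection*{Larger weights}

The countability of~$\alpha$ was used only through Lemma~\ref{lemma.count}.
Some such restriction is unavoidable, since in the Cohen model there is a
continuum of weight~$\aleph_2$ onto which $\Hstar$ cannot be mapped
\cite[Section~5]{DowHart01}.

Recall that $\pseudo$ is the least size of a family of subsets of~$\omega$
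whose finite intersections are infinite and which has no infinite
pseudo-intersection. Below~$\pseudo$ the recursion can be dispensed with.
Martin's Axiom implies $\pseudo=\cont$, so the next theorem contains the
result on that axiom in \cite[Section~5]{DowHart01}; for dynamical systems of
weight below~$\pseudo$ see~\cite{Brian18}.

\begin{theorem}
The space $\Hstar$ maps onto all continua of weight less than~$\pseudo$.
\end{theorem}

\begin{proof}
Let $K$ have weight at most~$\kappa$, where $\omega\le\kappa<\pseudo$, and
replace $\omega_1$ by~$\kappa$ in the definitions of
Section~\ref{sec.prelim}. Lemma~\ref{lemma.filter} remains valid, and it
suffices to find a sequence as in Lemma~\ref{lemma.loops}.

With the uniform metric $\Lambda$ is separable. A product of at most~$\cont$
separable spaces is separable \cite[2.3.15]{Engelking89}, so $\Lambda^\kappa$
has a countable dense set. List it as $\{d_i:i\in\omega\}$, repeating each
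element infinitely often. Every $[\calU]$ is open in~$\Lambda^\kappa$. Hence,
by Lemma~\ref{lemma.filter}, the sets $\{i:d_i\in[\calU]\}$, with $\calU$ a
nice cover, have infinite finite intersections. There are at most~$\kappa$ of
them, so they have an infinite pseudo-intersection $\{i_0<i_1<\cdots\}$. Put
$x_n=d_{i_n}$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Aarts67}
J.~M. Aarts and P.~van Emde~Boas, \emph{Continua as remainders in compact
extensions}, Nieuw Archief voor Wiskunde (3) \textbf{15} (1967), 34--37.

\bibitem{Brian18}
Will Brian, \emph{Abstract $\omega$-limit sets}, Journal of Symbolic Logic
\textbf{83} (2018), 477--495. Preprint version: \emph{Shift-preserving maps
on~$\omega^*$}, arXiv:1605.01385.

\bibitem{DowHart01}
Alan Dow and Klaas~Pieter Hart, \emph{A universal continuum of
weight~$\aleph$}, Transactions of the American Mathematical Society
\textbf{353} (2001), 1819--1838; arXiv:math/9805008.

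\bibitem{Engelking89}
Ryszard Engelking, \emph{General topology}, revised edition, Heldermann,
Berlin, 1989.

\bibitem{Farah26}
Ilijas Farah, \emph{Applications of the Gelfand--Naimark duality}, preprint,
2026, arXiv:2603.10957.

\bibitem{FarahShelah16}
Ilijas Farah and Saharon Shelah, \emph{Rigidity of continuous quotients},
Journal of the Institute of Mathematics of Jussieu \textbf{15} (2016), 1--28;
arXiv:1401.6689.

\bibitem{Hodges93}
Wilfrid Hodges, \emph{Model theory}, Cambridge University Press, Cambridge,
1993.

\bibitem{KennedyShelah03}
Juliette Kennedy and Saharon Shelah, \emph{On embedding models of arithmetic
of cardinality $\aleph_1$ into reduced powers}, Fundamenta Mathematicae
\textbf{176} (2003), 17--24; arXiv:math/0105134.

\bibitem{Parovicenko63}
I.~I. Parovi\v{c}enko, \emph{A universal bicompact of weight~$\aleph$}, Soviet
Mathematics Doklady \textbf{4} (1963), 592--595.

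\bibitem{Siwiec71}
Frank Siwiec, \emph{Sequence-covering and countably bi-quotient mappings},
General Topology and its Applications \textbf{1} (1971), 143--154.

\end{thebibliography}

\end{document}
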